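\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\calclayout

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\hg}{\widehat\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical Kissing Polynomials]{A Short Proof of the Supercritical
Asymptotics for the Kissing Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celsus and Silva found the strong asymptotics and the limiting zero distribution
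of the polynomials orthogonal for the weight $e^{in\lambda z}$ on $[-1,1]$, for
$\lambda$ above a critical value. We give a short, self-contained proof of their
theorem, with the same error term and the same exceptional set.

The two arcs that attract the zeros come from a monotone real integral and the
maximum principle. A neighborhood of each arc is then treated in one piece, by
comparison with a Laguerre polynomial. The proof needs no global theory of
quadratic differentials, no lenses, no Airy or Bessel functions and no singular
integral operators. The leading term is a single quotient of theta functions,
from which the exceptional odd degrees can be read off.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polynomials orthogonal for the oscillatory weight $e^{i\omega z}$ on $[-1,1]$
were proposed by Asheim, Dea\~no, Huybrechs and Wang \cite{ADHW} as a source of
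complex Gaussian quadrature rules. They are known as the kissing polynomials.
Those of even degree always exist, while those of odd degree degenerate at certain
frequencies \cite{CDHI}. When $\omega=n\lambda$ grows with the degree, one is led
to the monic polynomials $p_n^\lambda$ of degree $n$ with
\begin{equation}\label{eq:orth}
\int_{-1}^1p_n^\lambda(z)\,z^k e^{in\lambda z}\,dz=0,\qquad k=0,\dots,n-1.
\end{equation}
Let $\lambda_c\approx1.32549$ be the positive zero of the decreasing function
\begin{equation}\label{eq:crit}
2\log\frac{2+\sqrt{\lambda^2+4}}{\lambda}-\sqrt{\lambda^2+4}.
\end{equation}
Dea\~no \cite{D} proved that for $\lambda<\lambda_c$ the zeros fill one arc.
Celsus and Silva \cite{CS} proved that for $\lambda>\lambda_c$ they fill two arcs,
and obtained the strong asymptotics.

The proof in \cite{CS} first determines the critical graph of a quadratic
differential, ruling out competing configurations with Teichm\"uller's lemma and
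the classification of trajectory domains. It then applies the Deift--Zhou method
\cite{DKMVZ} to the Riemann--Hilbert problem of Fokas, Its and Kitaev \cite{FIK},
with lenses, Airy and Bessel parametrices, and a global parametrix made of
meromorphic differentials. Barhoumi \cite{B} extended the result to Jacobi-type
weights, and Barhoumi, Celsus and Dea\~no \cite{BCD} studied complex $\lambda$.
These two works write the global parametrix with theta functions. Both take the
geometry for real $\lambda>\lambda_c$ from \cite{CS}, and both use the Deift--Zhou
method.

Our purpose is to prove the results of \cite{CS} with less machinery. We keep the
idea of matching a global approximation with a local one, and make four changes.
\begin{enumerate}[(a)]
\item The equation for the free endpoints is moved to the imaginary axis, where it
is visibly monotone. The arcs then follow from the maximum principle.
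\item Each arc has one hard and one soft edge, just like the limiting support of
the zeros of Laguerre polynomials. One Laguerre model therefore replaces the
lenses and both kinds of edge parametrix. Its asymptotics are needed only
\emph{away} from the arc, where a Riccati equation gives them. No asymptotic
estimate is ever made on the arcs or at their endpoints.
\item The global parametrix is written without auxiliary poles, so there is no
period problem to solve.
\item No Riemann--Hilbert problem has to be shown solvable. The linear system
\eqref{eq:orth} has a nonzero solution of degree at most $n$, and one application
of Cauchy's formula gives its degree, uniqueness and asymptotics.
\end{enumerate}

Several ingredients have precedents. That the zero level set attached to a Boutroux
curve contains no loops is used by Bertola and Mo \cite{Be,BM}. Our global
parametrix is a genus one case of Korotkin's Szeg\H{o} kernel formula \cite{K}.
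Orthogonal polynomials of growing degree serve as a local parametrix for a
newborn band in the work of Bertola, Lee and Mo \cite{BLM}, where their
asymptotics are taken from a steepest descent analysis. Our change of variable is
a Liouville transformation \cite{O}. The Laguerre asymptotics that we reprove are
known, see for instance \cite{V}, and the Riccati substitution is a standard tool
for semiclassical polynomials \cite{MRS}. Estimating an arbitrary solution of the
orthogonality conditions through a Cauchy integral is in the spirit of Nuttall
\cite{N}. A different way to avoid edge parametrices, which requires an a priori
bound on the solution, is due to Piorkowski \cite{P}.

\section{Statement of Main Results}\label{sec:results}

The four theorems below are Theorems 2.1--2.4 of \cite{CS}. The last is the main
one, and the first three construct the objects that appear in it. We prove all
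four.

Throughout, $\lambda>\lambda_c$ and $\beta=2/\lambda$. Reflection means the map
$z\mapsto-\overline z$. The $+$ side of an oriented arc is its left side, and
$\sigma_3=\diag(1,-1)$. For $x>0$ put
\begin{equation}\label{eq:Q}
Q(z)=-\frac{\lambda^2}{4}\,\frac{(z-i\beta)^2-x^2}{z^2-1}.
\end{equation}

\begin{theorem}\label{thm:boutroux}
There is exactly one $x=x_*>0$ for which
\begin{equation}\label{eq:boutroux}
\re\int_{x+i\beta}^1\sqrt{Q(s)}\,ds=0,
\end{equation}
the integral being taken along a simple arc in the right half plane. It lies in
$(0,1)$, and $x_*\to1$ as $\lambda\to\infty$.
\end{theorem}

Except in Section~\ref{sec:boutroux}, we take $x=x_*$ and write $z_*=x_*+i\beta$.

\begin{theorem}\label{thm:arcs}
There is exactly one arc $\gamma_2$ from $z_*$ to $1$ in the right half plane
along which $\int_{z_*}^z\sqrt{Q(s)}\,ds\in i\R$. It is analytic. Along its
reflection $\gamma_1$, oriented from $-1$ to $-\overline z_*$, one has
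$\int_{-1}^z\sqrt{Q(s)}\,ds\in i\R$.
\end{theorem}

Let $\gamma=\gamma_1\cup\gamma_2$, and let $Q^{1/2}$ be the branch on
$\C\setminus\gamma$ with
\begin{equation}\label{eq:branch}
Q^{1/2}(z)=-\frac{i\lambda}{2}-\frac1z+\Boh(z^{-2}),\qquad z\to\infty.
\end{equation}

\begin{theorem}\label{thm:measure}
The formula $d\mu_*(s)=\frac1{\pi i}Q_+^{1/2}(s)\,ds$ defines a probability
measure on $\gamma$, and
\begin{equation}\label{eq:cauchy}
\int\frac{d\mu_*(s)}{s-z}-\frac{i\lambda}2=Q^{1/2}(z),\qquad z\in\C\setminus\gamma.
\end{equation}
\end{theorem}

In Lemma~\ref{lem:gap} we choose a symmetric arc $\hg$ from $-\overline z_*$ to
$z_*$ such that $\Gamma=\gamma_1\cup\hg\cup\gamma_2$ is a simple arc from $-1$ to
$1$. With paths from $1$ running in $\C\setminus\Gamma$, set
\begin{equation}\label{eq:Phi}
\kappa=-i\int_{\hg}Q^{1/2}ds,\qquad
\Phi(z)=\int_1^zQ^{1/2}ds,\qquad
g(z)=-\frac{i\lambda z}2-l-\Phi(z).
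\end{equation}
The functions $\Phi$ and $g$ are defined modulo $2\pi i$, and the constant $l$ is
chosen so that $g(z)=\log z+\Boh(z^{-1})$ at infinity. The number $\kappa$ turns
out to be real. Given $\varepsilon>0$, we call $n$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
n\text{ is even,}\qquad\text{or}\qquad n\text{ is odd and }
\dist(2n\kappa-\pi,\,2\pi\Z)\ge\varepsilon .
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\lambda>\lambda_c$ and $\varepsilon>0$. For all large admissible $n$ there is
exactly one monic polynomial $p_n^\lambda$ of degree $n$ satisfying
\eqref{eq:orth}. As $n\to\infty$ through admissible values, the normalized
counting measure of its zeros converges weakly to $\mu_*$, and
\begin{equation}\label{eq:main}
p_n^\lambda(z)=e^{ng(z)}\left(\Psi_n(z)+\Boh(n^{-1})\right)
\end{equation}
uniformly on compact subsets of $\C\setminus\gamma$, both sides of $\hg$ included.
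The functions $\Psi_n$, given by \eqref{eq:Psi} below, are bounded on such sets
uniformly in $n$. Moreover:
\begin{enumerate}[(i)]
\item For even $n$, $\Psi_n$ is holomorphic and has no zeros in
$\C\setminus\gamma$, and \eqref{eq:main} can be written as
$p_n^\lambda=e^{ng}\Psi_n(1+\Boh(n^{-1}))$.
\item For odd $n$, $\Psi_n$ is holomorphic in $\C\setminus\Gamma$ and changes sign
across $\hg$. It has exactly one zero $a_*$, which is simple and lies on $i\R$.
\end{enumerate}
\end{theorem}

In the notation of \cite{CS}, $\phi=\Phi+i\kappa/2$ and $\Psi_{k,j}=\Psi_{2k+j}$.
The exceptional set $\Theta^*_\varepsilon$ of that paper is defined as in
\eqref{eq:admissible}, with a combination $c(\lambda)$ of elliptic integrals in
place of $\pi$. Appendix~\ref{app} shows that $c(\lambda)\equiv\pi$ modulo $2\pi$,
so the two restrictions on $n$ coincide.

\subsection*{Overview of the Paper}
Section~\ref{sec:boutroux} proves Theorem~\ref{thm:boutroux}, and
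Section~\ref{sec:arcs} proves Theorems~\ref{thm:arcs} and \ref{thm:measure}.
Sections~\ref{sec:global} and \ref{sec:local} construct the global and local
parametrices, and Section~\ref{sec:final} combines them to prove
Theorem~\ref{thm:main}. Beyond basic complex analysis we use only Stirling's
formula and textbook facts on elliptic integrals, theta functions and Laguerre
polynomials, which are stated where they are needed. The appendix serves only for
the comparison with \cite{CS}.

\section{The Boutroux Condition}\label{sec:boutroux}

We rewrite \eqref{eq:boutroux} as a real integral. For $x,\beta\ge0$ let
\[
q(t)=\sqrt{\frac{(t-\beta)^2+x^2}{t^2+1}},\qquad
F(x,\beta)=\lim_{R\to\infty}\int_{-R}^R\bigl(q(t)-1\bigr)\,dt .
\]
Since $q(t)+q(-t)-2=\Boh(t^{-2})$ locally uniformly in $(x,\beta)$, the function
$F$ is well defined and continuous. It is strictly increasing in $x$, because $q$
is.

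\begin{prop}\label{prop:period}
Let $x>0$ and let $\sigma$ be a simple arc from $x+i\beta$ to $1$ in the right half
plane. For the branch \eqref{eq:branch} cut along $\sigma$ and its reflection,
\[
\int_\sigma Q_+^{1/2}(s)\,ds=\frac\lambda4F(x,\beta)+\frac{\pi i}2 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:Q} and \eqref{eq:branch},
\begin{equation}\label{eq:axis}
Q^{1/2}(it)=-\frac{i\lambda}2\,q(t),\qquad t\in\R.
\end{equation}
Integrate $Q^{1/2}$ counterclockwise around the large half disc
$H_R=\{|z|\le R,\ \re z\ge0\}$. The result is $-2\int_\sigma Q^{1/2}_+ds$. The
diameter contributes $-\frac\lambda2\int_{-R}^Rq\,dt$, and the half circle
contributes $\lambda R-\pi i+\Boh(R^{-1})$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boutroux}]
Condition \eqref{eq:boutroux} says that $F(x,\beta)=0$, so it has at most one
solution. For $x=0$ we have $q=|t-\beta|/\sqrt{t^2+1}$, and
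\[
F(0,\beta)=2\beta\log\bigl(\beta+\sqrt{1+\beta^2}\bigr)-2\sqrt{1+\beta^2}.
\]
This is $\beta$ times \eqref{eq:crit}, so it is negative. For $x=1$ we have
$q(\beta-t)=1/q(t)$. Shifting the interval $[-R,R]$ by $\beta$ does not change the
limit defining $F$, and therefore
\[
2F(1,\beta)=\int_\R\Bigl(q+\frac1q-2\Bigr)dt>0 .
\]
Hence $x_*$ exists and lies in $(0,1)$. Finally, if $x<1$ is fixed then
$F(x,0)<0$, so $x_*>x$ for all small $\beta$.
\end{proof}

\section{The Arcs and a Conformal Coordinate}\label{sec:arcs}

We find $\gamma_2$ inside a level set, and then map a neighborhood of it onto a
neighborhood of $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
For now, cut $Q^{1/2}$ along the segment $\sigma=[z_*,1]$ and its reflection. By
\eqref{eq:boutroux}, the function
\begin{equation}\label{eq:h}
h(z)=\re\int_1^zQ^{1/2}(s)\,ds
\end{equation}
is single valued on $H_R\setminus\sigma$ and vanishes at $z_*$. Since $h_+=-h_-$
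on $\sigma$, its modulus $|h|$ is continuous on $H_R$, and harmonic wherever it is
not zero. Let $Z$ be the zero set of $|h|$ in $H_R$, with $R$ large.

Away from $1$ and $z_*$, the set $Z$ is locally an analytic arc, because $Q\ne0$.
In suitable local conformal coordinates $\xi$ we have $|h|=|\re\xi^{1/2}|$ at $1$
and $|h|=|\re\xi^{3/2}|$ at $z_*$. So one analytic arc of $Z$ leaves $1$, and three
leave $z_*$ at equal angles.

By \eqref{eq:branch}, $h=\frac\lambda2\im z-\log|z|+\Boh(1)$ for large $z$, so
$h(-iR)<0<h(iR)$. On the diameter, $\frac d{dt}h(it)=\frac\lambda2q(t)>0$. At a
zero $z=Re^{i\theta}$ on the half circle we have $\im z=\Boh(\log R)$, so that
$\partial_\theta h=\frac\lambda2\re z+\Boh(1)>0$. Thus $Z$ meets the diameter once
and the half circle once, both times transversally.

It follows that $Z$ is a finite graph with one vertex of degree three, at $z_*$,
and three vertices of degree one. It contains no closed curve, since $|h|$ would
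vanish inside such a curve by the maximum principle. So $Z$ consists of three edges,
joining $z_*$ to $1$, to the diameter and to the half circle. We call the first
one $\gamma_2$. Any arc with the property in the theorem lies in $Z$ for large
$R$, so it equals $\gamma_2$. The claim about $\gamma_1$ follows from
$Q(-\overline z)=\overline{Q(z)}$.
\end{proof}

From now on the cuts are on $\gamma$. Formula \eqref{eq:h} then defines $h$ on
$\C\setminus\gamma$, with the same modulus as before. By \eqref{eq:axis} and the
reflection principle,
\begin{equation}\label{eq:sym}
Q^{1/2}(-\overline z)=-\overline{Q^{1/2}(z)},\qquad h(-\overline z)=h(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
On $\gamma_2$ the measure $\mu_*$ is real, and its density has no interior zeros.
Its mass there is $1/2$ by Proposition~\ref{prop:period}, so it is positive. By
\eqref{eq:sym} the same holds on $\gamma_1$. Identity \eqref{eq:cauchy} is Cauchy's
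formula for $Q^{1/2}+i\lambda/2$, which vanishes at $\infty$ and has the jump
$2Q_+^{1/2}$ on $\gamma$.
\end{proof}

The model for $\Phi$ near $\gamma_2$ is the following. Orient the half line
$[0,\infty)$ \emph{from $\infty$ to $0$}, so that its $-$ side is the upper one.
Let $r(\zeta)=(\zeta(\zeta-1))^{1/2}$, with cut $[0,1]$ and $r\sim\zeta$ at
infinity, and put
\begin{equation}\label{eq:chi}
\chi(\zeta)=\int_0^\zeta\frac{r(s)}s\,ds,\qquad \zeta\in\C\setminus[0,\infty).
\end{equation}
On $[0,1]$ we have $\chi_\pm(\zeta)=\mp i\int_0^\zeta\sqrt{(1-s)/s}\,ds$, so
$\chi_\pm(1)=\mp\pi i/2$. Hence $\re\chi$ is continuous across $(1,\infty)$ and
positive there.

\begin{lemma}\label{lem:zeta}
There is a conformal map $\zeta(z)$ of a neighborhood of $\gamma_2$ onto a
neighborhood of $[0,1]$ with $\zeta(\gamma_2)=[0,1]$, $\zeta(1)=0$,
$\zeta(z_*)=1$ and $h(z)=\re\chi(\zeta(z))$.
\end{lemma}

\begin{proof}
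As $z$ moves along $\gamma_2$ from $1$ to $z_*$, the integral
$\Phi_-(z)=\int_1^zQ_-^{1/2}ds$ equals $\pi i$ times the $\mu_*$-mass covered. So
it runs monotonically from $0$ to $\pi i/2$, and the equation
$\chi_-(\zeta)=\Phi_-(z)$ defines a homeomorphism $\zeta:\gamma_2\to[0,1]$.

This map extends conformally near each point of $\gamma_2$. At interior points,
$\Phi_-$ and $\chi_-$ extend to local conformal coordinates. At $z=1$ the same is
true of $\Phi_-^2$ and $\chi_-^2$, and at $z_*$ it is true of
$(\Phi_--\pi i/2)^{2/3}$ and $(\chi_--\pi i/2)^{2/3}$. The extensions agree by the
identity theorem. The resulting map is locally injective and is injective on the
compact set $\gamma_2$, so it is injective on a neighborhood. By continuation from
the $-$ side, $Q^{1/2}dz=\chi'(\zeta)\,d\zeta$ off $\gamma_2$, which gives the last
claim.
\end{proof}

\begin{lemma}\label{lem:gap}
There is a simple, piecewise smooth arc $\hg$ from $-\overline z_*$ to $z_*$,
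invariant under reflection, such that $h>0$ on its interior and
$\zeta(\hg)\subset[1,\infty)$ near $z_*$.
\end{lemma}

\begin{proof}
The two edges of $Z$ other than $\gamma_2$ divide $H_R$ into two parts, both
bordering on $i\R$. In the part that does not contain $\gamma_2$, the function $h$
has no zeros. For small $\delta$ this part contains $\zeta^{-1}((1,1+\delta])$,
which leaves $z_*$ in the direction opposite to $\gamma_2$. So $h>0$ there.
Continue this short arc within that part until it reaches $i\R$, and reflect.
\end{proof}

By \eqref{eq:sym}, $h(-\overline z_*)=h(z_*)$, so $\kappa$ is real. Integrating
from $1$ along the two sides of $\Gamma$ gives, modulo $2\pi i$,
\begin{equation}\label{eq:Phijumps}
\begin{gathered}
\Phi_++\Phi_-=0\ \text{ on }\gamma_2,\qquad
\Phi_+-\Phi_-=-\pi i\ \text{ on }\hg,\\
\Phi_++\Phi_-=-2i\kappa\ \text{ on }\gamma_1 .
\end{gathered}
\end{equation}

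\section{Construction of the Global Parametrix}\label{sec:global}

Only two jump matrices occur in the rest of the paper, and both are constant:
\[
J_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
J_1=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
In this section we write down a matrix that has the jump $J_0$ on $\gamma$ and
grows like $e^{-n\Phi\sigma_3}$.

\subsection{Step One: The Abel Map}
Let $w(z)=\bigl((z^2-1)(z-z_*)(z+\overline z_*)\bigr)^{1/2}$, with cuts $\gamma$
and $w\sim z^2$ at infinity. Let $\rho=w^{-1/2}$ on $\C\setminus\Gamma$, with
$\rho\sim1/z$. We use the classical inversion theorem for the elliptic integral of
the first kind: the periods $2\int_{\gamma_2}ds/w_+$ and $2\int_{\hg}ds/w$
generate a lattice, and $\int_1ds/w$ maps the two-sheeted Riemann surface of $w$
biholomorphically onto the quotient of $\C$ by this lattice.

We have $w(-\overline z)=\overline{w(z)}$, and $w<0$ on $i\R$. The first period
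equals $\pm\int_{i\R}ds/w$, so it is imaginary. The second is real, since the two
halves of $\hg$ give conjugate contributions. We can therefore choose $c_0\in i\R$
such that
\[
u(z)=c_0\int_1^z\frac{ds}{w(s)},\qquad z\in\overline\C\setminus\Gamma,
\]
has the period $\pm\pi$ around $\gamma_2$, and such that
$\tau=-\frac{2c_0}\pi\int_{\hg}ds/w$ lies on the positive imaginary axis. The
lattice of $u$ is $\pi\Z+\pi\tau\Z$, and on the second sheet the Abel map is $-u$.
Following the two sides of $\Gamma$ from $1$, we find
\begin{equation}\label{eq:ujumps}
\begin{aligned}
u_+&=-u_-,&\qquad\rho_+&=-i\rho_-&\qquad&\text{on }\gamma_2,\\
u_+&=u_-\pm\pi,&\rho_+&=-\rho_-&&\text{on }\hg,\\
u_+&=\pi\tau-u_-,&\rho_+&=i\rho_-&&\text{on }\gamma_1 .
\end{aligned}
\end{equation}

The values $u_\pm(z_*)$ are real, and each half of $\hg$ changes $\im u$ by
$\pi|\tau|/4$. Along $i\R$ the differential $du$ is real, has one sign, and has
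integral $\pm\pi$. Thus, modulo $\pi$,
\begin{equation}\label{eq:oval}
u\ \text{ maps }\ i\R\cup\{\infty\}\ \text{ onto the line }\ \im u=\pi|\tau|/4 .
\end{equation}
Put $u_\infty=u(\infty)$. By \eqref{eq:oval}, $2u_\infty$ is not a lattice point.
By injectivity, neither is $u(z)\pm u_\infty$ for any finite $z$.

\subsection{Step Two: The Parametrix}
Let $\theta_1,\theta_2,\theta_3$ be the Jacobi theta functions with parameter
$\tau$ \cite[Chapter 21]{WW}. They are entire. Their zeros are simple and lie,
modulo the lattice, at $0$, $\pi/2$ and $\pi/2+\pi\tau/2$, respectively. The shift
$v\mapsto v+\pi$ multiplies them by $-1,-1,1$, and the shift $v\mapsto v+\pi\tau$
multiplies them by $e^{-i\pi\tau-2iv}$ times $-1,1,1$. For admissible $n$ define
\[
K(v)=\frac{\theta_1'(0)\,\theta_j(v+n\kappa)}{\theta_j(n\kappa)\,\theta_1(v)},
\qquad j=\begin{cases}3,&n\text{ even},\\2,&n\text{ odd}.\end{cases}
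\]
Then $K(v)=1/v+\Boh(1)$ at $0$, and
\begin{equation}\label{eq:K}
K(v+\pi)=(-1)^{n+1}K(v),\qquad K(v+\pi\tau)=-e^{-2in\kappa}K(v).
\end{equation}

This is the only place where admissibility is used. For each parity, $K$ depends on
$n$ only through $n\kappa\in\R/\pi\Z$. The function $\theta_3$ has no real zeros,
and \eqref{eq:admissible} keeps $n\kappa$ away from the zero of $\theta_2$. So this
parameter stays in a compact set on which $K$ depends on it continuously.

We now set
\begin{equation}\label{eq:M}
M=-c_0\,\rho\begin{pmatrix}K(u-u_\infty)&iK(-u-u_\infty)\\
K(u+u_\infty)&iK(-u+u_\infty)\end{pmatrix},\qquad W=Me^{-n\Phi\sigma_3},
\end{equation}
and
\begin{equation}\label{eq:Psi}
\Psi_n(z)=M_{11}(z)=-c_0\,\rho(z)\,
\frac{\theta_1'(0)\,\theta_j(u(z)-u_\infty+n\kappa)}
{\theta_j(n\kappa)\,\theta_1(u(z)-u_\infty)} .
\end{equation}

\begin{prop}\label{prop:global}
Let $n$ be admissible.
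\begin{enumerate}[(a)]
\item $W$ is holomorphic in $\C\setminus\gamma$, satisfies $W_+=W_-J_0$ on
$\gamma$, and is $\Boh(|z-e|^{-1/4})$ at each endpoint $e$ of $\gamma$.
\item $M(\infty)=\diag(1,-i)$ and $\det W=\det M=-i$. The matrices $M^{\pm1}$ are
bounded on compact subsets of $\overline\C\setminus\gamma$, uniformly in $n$.
\item $\Psi_{n,+}=(-1)^n\Psi_{n,-}$ on $\hg$. For even $n$, $\Psi_n$ has no zeros.
For odd $n$ it has exactly one, which is simple and lies on $i\R$.
\item $1/\Psi_n$ is bounded uniformly in $n$ on compact subsets of
$\C\setminus(\gamma\cup i\R)$, and for even $n$ on compact subsets of
$\C\setminus\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Each row of $W$ has the form
$(f_1,f_2)=\rho\,\bigl(k(u)e^{-n\Phi},\,ik(-u)e^{n\Phi}\bigr)$, where $k$ satisfies
\eqref{eq:K}. We use \eqref{eq:Phijumps} and \eqref{eq:ujumps}. Across $\hg$ the
three factors are multiplied by $-1$, $(-1)^{n+1}$ and $(-1)^n$, so there is no
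jump. On $\gamma_2$,
\begin{equation}\label{eq:check}
f_{1+}=-i\rho_-k(-u_-)e^{n\Phi_-}=-f_{2-},\qquad
f_{2+}=\rho_-k(u_-)e^{-n\Phi_-}=f_{1-}.
\end{equation}
On $\gamma_1$ the same computation has the extra factors $-1$ from $\rho$,
$-e^{\mp2in\kappa}$ from $k$, and $e^{\pm2in\kappa}$ from the exponential. Their
product is $1$. At the endpoints only $\rho$ is unbounded.

(b) At infinity $u-u_\infty\sim-c_0/z$ and $\rho\sim1/z$, which gives $M(\infty)$.
By (a), $\det W$ has no jumps and has only removable singularities, so it is
constant. The bounds follow from the compactness noted above.

(c) The jump was found in (a). Modulo the lattice, $\Psi_n(z)=0$ means
\[
u(z)\equiv u_\infty-n\kappa+\frac\pi2\quad(n\text{ odd}),\qquad
u(z)\equiv u_\infty-n\kappa+\frac\pi2-\frac{\pi\tau}2\quad(n\text{ even}).
\]
The two values have imaginary parts $\pi|\tau|/4$ and $-\pi|\tau|/4$. Each is
attained exactly once on the surface. By \eqref{eq:oval}, the first is attained on
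the imaginary axis of the first sheet, at a finite point because
$n\kappa\not\equiv\pi/2$. The second is attained on the imaginary axis of the
second sheet.

(d) This follows from (c) and compactness.
\end{proof}

\section{Construction of the Local Parametrix}\label{sec:local}

In the variable $\zeta$ we now construct a matrix with the jump $J_1$ on
$(0,\infty)$ which, away from $[0,1]$, is close to a matrix with the jump $J_0$ on
$(0,1)$.

The Laguerre polynomials $L_m$ are orthonormal for $e^{-t}dt$ on $(0,\infty)$, so
their zeros are positive. They have leading coefficient $(-1)^m/m!$, and satisfy
$L_m(0)=1$ and $tL_m''+(1-t)L_m'+mL_m=0$ \cite[Section 5.1]{S}. Let $N=2m+1$, and
write
\[
\mathcal C[\varphi](\zeta)=\frac1{2\pi i}\int_0^\infty\frac{\varphi(s)}{\zeta-s}\,ds
\]
for the Cauchy transform along our oriented half line. Define
\[
y_1(\zeta)=e^{-N\zeta}L_m(2N\zeta),\qquad
y_2(\zeta)=e^{N\zeta}\,\mathcal C\bigl[e^{-Ns}y_1(s)\bigr](\zeta).
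\]
Then $y_{2+}-y_{2-}=y_1$, and Laguerre's equation becomes
\begin{equation}\label{eq:ode}
(\zeta y_1')'=N^2(\zeta-1)\,y_1 .
\end{equation}
Let $\rho_0=(-r)^{-1/2}$ on $\C\setminus[0,\infty)$, positive on the negative axis,
and put
\[
\Lambda=2\sqrt{\pi N}\begin{pmatrix}y_1&y_2\\ \zeta y_1'/N&\zeta y_2'/N\end{pmatrix},
\qquad
\Lambda^\infty=\rho_0\begin{pmatrix}1&i\\-r&ir\end{pmatrix}e^{-N\chi\sigma_3}.
\]

\begin{prop}\label{prop:local}
\begin{enumerate}[(a)]
\item $\Lambda^\infty$ is holomorphic in $\C\setminus[0,1]$, has the jump $J_0$ on
$(0,1)$, is $\Boh(|\zeta-e|^{-1/4})$ at $e=0,1$, and has determinant $-2i$.
\item $\Lambda$ is holomorphic in $\C\setminus[0,\infty)$, has the jump $J_1$ on
$(0,\infty)$, is $\Boh(\log|\zeta|)$ at $0$, and has determinant $-2i$.
\item $\Lambda=(I+\Boh(N^{-1}))\Lambda^\infty$ uniformly on compact subsets of
$\C\setminus[0,1]$, both sides of $(1,\infty)$ included.
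\end{enumerate}
\end{prop}

\begin{proof}
(a) Across $(1,\infty)$ both $\rho_0$ and $e^{\pm N\chi}$ change sign, since $N$ is
odd. On $(0,1)$ we have $\rho_{0+}=-i\rho_{0-}$, while $r$ and $\chi$ change sign,
so the computation \eqref{eq:check} applies. The determinant is $2ir\rho_0^2=-2i$.

(b) By orthogonality, a polynomial factor of degree at most $m$ can be moved inside
the Cauchy transform in $y_2$. Hence
\[
y_1y_2=\mathcal C[y_1^2],\qquad y_1'y_2=\mathcal C[y_1y_1'].
\]
Integration by parts gives
$\mathcal C[y_1^2]'=2\,\mathcal C[y_1y_1']+1/(2\pi i\zeta)$, and so
\begin{equation}\label{eq:wronskian}
y_1y_2'-y_1'y_2=(y_1y_2)'-2y_1'y_2=\frac1{2\pi i\zeta}.
\end{equation}
This gives the determinant. The other claims are standard properties of Cauchy
transforms.

(c) \emph{The first column.} By \eqref{eq:ode},
$(\zeta y_1y_1')'=\zeta y_1'^2+N^2(\zeta-1)y_1^2$. So $\zeta y_1y_1'$ increases
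strictly to $0$ on $[1,\infty)$, and all zeros $\zeta_1,\dots,\zeta_m$ of $y_1$ lie
in $(0,1)$. The function
\[
v=-\frac{y_1'}{Ny_1}=1-\frac1N\sum_{k=1}^m\frac1{\zeta-\zeta_k}
\]
is therefore holomorphic in $\Omega=\overline\C\setminus[0,1]$, and locally bounded
there uniformly in $N$. The estimates that follow are locally uniform in $\Omega$,
so by Cauchy's inequalities they may be differentiated. Equation \eqref{eq:ode}
reads
\[
v^2-\chi'^2=\frac1N\Bigl(v'+\frac v\zeta\Bigr).
\]
The right-hand side is $\Boh(N^{-1})$. Since $\chi'=r/\zeta$ has no zeros in the
connected set $\Omega$ and $v(\infty)=\chi'(\infty)=1$, we get
$v=\chi'+\Boh(N^{-1})$. Substituting this back gives
\begin{equation}\label{eq:v}
N(v-\chi')=\frac{v'+v/\zeta}{v+\chi'}=\frac{r'}{2r}+\Boh(N^{-1}).
\end{equation}

Consider $G=y_1e^{N\chi}/\rho_0$. It is holomorphic and has no zeros in $\Omega$,
including at $\infty$. To find its value there, note that as $t\to+\infty$
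\[
\chi(-t)=-\sqrt{t(t+1)}-\log\bigl(\sqrt t+\sqrt{t+1}\bigr)
=-t-\tfrac12-\log(2\sqrt t)+o(1).
\]
With Stirling's formula this gives
\[
G(\infty)=\frac{(2N)^m}{m!\,(2\sqrt e)^N}=\frac{1+\Boh(N^{-1})}{2\sqrt{\pi N}} .
\]
Estimate \eqref{eq:v} says that $G'/G=\Boh(N^{-1})$. As $G'/G$ vanishes to second
order at $\infty$, the maximum principle gives $\zeta^2G'/G=\Boh(N^{-1})$.
Integrating from $\infty$, we obtain
\begin{equation}\label{eq:y1}
2\sqrt{\pi N}\,y_1=\rho_0e^{-N\chi}\bigl(1+\Boh(N^{-1})\bigr).
\end{equation}

\emph{The second column.} The function
\[
f(\zeta)=4\pi iN\,y_1y_2=\int_0^\infty\frac{2Ny_1(s)^2}{\zeta-s}\,ds
\]
is the Cauchy transform of a probability measure. So it is locally bounded off
$[0,\infty)$, uniformly in $N$. Around a point of $(1,\infty)$ take a small closed
disc on which $\re\chi>0$. By \eqref{eq:y1}, $2Ny_1^2$ is uniformly bounded on this
disc. Replacing the diameter by a half circle in the integral, we see that $f$
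continues from either side to a smaller disc and is uniformly bounded there.
Hence $f'=\Boh(1)$ on the sets in (c). Now \eqref{eq:wronskian} reads
$f'+2Nvf=2N/\zeta$, so
\[
f=\frac1{\zeta v}+\Boh(N^{-1})=\frac1r+\Boh(N^{-1})
=-\rho_0^2\bigl(1+\Boh(N^{-1})\bigr).
\]
Dividing by \eqref{eq:y1} gives
\begin{equation}\label{eq:y2}
2\sqrt{\pi N}\,y_2=i\rho_0e^{N\chi}\bigl(1+\Boh(N^{-1})\bigr).
\end{equation}

Formulas \eqref{eq:y1} and \eqref{eq:y2} and their derivatives show that
$(\Lambda-\Lambda^\infty)e^{N\chi\sigma_3}=\Boh(N^{-1})$. The matrix
$\Lambda^\infty e^{N\chi\sigma_3}$ is invertible and does not depend on $N$, so (c)
follows.
\end{proof}

\section{Asymptotics of the Kissing Polynomials}\label{sec:final}

Let $n$ be large and admissible. Let $P=pz^n+\cdots$ be \emph{any} nonzero
polynomial of degree at most $n$ that satisfies the conditions \eqref{eq:orth}. One
exists, since these are $n$ linear equations in $n+1$ unknowns. The constants in
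the estimates below depend on neither $n$ nor $P$.

\subsection{Comparison with the Parametrices}
Define the row vectors
\[
Y=(A,B)=\left(P(z)e^{in\lambda z/2},\
\frac{e^{-in\lambda z/2}}{2\pi i}\int_\Gamma\frac{P(s)e^{in\lambda s}}{s-z}\,ds\right),
\qquad X=YW^{-1}.
\]
Then $Y_+=Y_-J_1$ on $\Gamma$, and $Y$ has at most logarithmic singularities at
$\pm1$. By \eqref{eq:M} and \eqref{eq:Phi},
\begin{equation}\label{eq:XM}
XM=\bigl(Ae^{n\Phi},\,Be^{-n\Phi}\bigr),\qquad Ae^{n\Phi}=e^{-nl}Pe^{-ng}.
\end{equation}
By orthogonality the integral in $B$ is $\Boh(z^{-n-1})$ at infinity, so
$Be^{-n\Phi}\to0$. Thus $X$ is holomorphic in $\overline\C\setminus\Gamma$, and
\begin{equation}\label{eq:Xinfty}
X(\infty)=(pe^{-nl},\,0).
\end{equation}

Take the preimage under $\zeta$ of the interior of an ellipse with foci $0$ and
$1$, and let $U$ be its union with its reflection. The ellipse is taken so thin that
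the two parts of $\overline U$ are disjoint, and that in the right part $\Gamma$
coincides with $\zeta^{-1}([0,\infty))$. Define $U'$ in the same way from a smaller
confocal ellipse.

Let $N$ be the odd number in $\{n,n+1\}$. We regard $\Lambda$ as a function of $z$,
equal to $\Lambda(\zeta(z))$ near $\gamma_2$ and to
$\overline{\Lambda(\zeta(-\overline z))}$ near $\gamma_1$, and we do the same with
$\Lambda^\infty$. Reflection preserves the $+$ side of $\Gamma$, and $J_0$, $J_1$
are real. So in both parts of $\overline U$, the matrix $\Lambda$ has the jump of
$Y$ and $\Lambda^\infty$ has the jump of $W$. It follows that
\[
E=W(\Lambda^\infty)^{-1}\qquad\text{and}\qquad X_0=Y\Lambda^{-1}E^{-1}
\]
are holomorphic on $\overline U$. Indeed, $E$ and $Y\Lambda^{-1}$ have no jumps,
their isolated singularities are $\Boh(|z-e|^{-1/2})$ and hence removable, and
$\det E=\pm1/2$.

On $\overline U\setminus U'$ the matrices $We^{nh\sigma_3}$ and
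$\Lambda^\infty e^{Nh\sigma_3}$ are bounded, together with their inverses. This
follows from Proposition~\ref{prop:global}(b), Lemma~\ref{lem:zeta} and
\eqref{eq:sym}. Since $|N-n|\le1$, we get $E^{\pm1}=\Boh(1)$ there.
Proposition~\ref{prop:local}(c) now gives
\begin{equation}\label{eq:match}
X=X_0\,E\,\Lambda(\Lambda^\infty)^{-1}E^{-1}=X_0\bigl(I+\Boh(n^{-1})\bigr)
\qquad\text{on }\overline U\setminus U'.
\end{equation}

\subsection{The Main Estimate}
By \eqref{eq:match}, $X$ nearly continues to a holomorphic function on the whole
sphere. We show that it is nearly constant.

\begin{prop}\label{prop:estimate}
For all large admissible $n$ we have $X(\infty)\neq0$, and
$|X-X(\infty)|=\Boh(n^{-1})\,|X(\infty)|$ on $\partial U$.
\end{prop}

\begin{proof}
Let $\eta=\max_{\overline U}|X_0|=\max_{\partial U}|X_0|$, which is positive
because $P\ne0$. By \eqref{eq:match},
\begin{equation}\label{eq:ring}
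X-X_0=\Boh(\eta/n)\qquad\text{on }\overline U\setminus U'.
\end{equation}
In particular, \eqref{eq:XM} gives $|A|e^{nh}=\Boh(\eta)$ on $\partial U'$. On
$\overline\C\setminus\gamma$ the function $|A|e^{nh}$ is locally the modulus of a
holomorphic function, so the same bound holds everywhere outside $U'$.

The jump $X_+-X_-$ on $\hg$ is the restriction of
\[
\Delta=(0,A)\,W^{-1}=(0,Ae^{-n\Phi})\,M^{-1},
\]
which is holomorphic in $\C\setminus\gamma$ and is $\Boh(\eta e^{-2nh})$ outside
$U'$. By Lemma~\ref{lem:gap} there is $\delta>0$ such that
$\Delta=\Boh(\eta e^{-\delta n})$ on $\hg\setminus U'$, and also on fixed small
discs around the two points of $\hg\cap\partial U$.

Orient $\partial U'$ clockwise. For $z\notin\overline{U'}\cup\hg$, Cauchy's formula
gives
\[
X(z)-X(\infty)=\frac1{2\pi i}\int_{\partial U'}\frac{X(s)-X_0(s)}{s-z}\,ds
+\frac1{2\pi i}\int_{\hg\setminus U'}\frac{\Delta(s)}{s-z}\,ds,
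\]
since the term with $X_0$ integrates to zero. Let $z\in\partial U$. The first
integral is $\Boh(\eta/n)$ by \eqref{eq:ring}. The second is
$\Boh(\eta e^{-\delta n})$; when $z$ is close to $\hg$, we see this by moving the
path away from $z$ inside one of the two discs. Hence
$X-X(\infty)=\Boh(\eta/n)$ on $\partial U$.

Combining this with \eqref{eq:ring}, we get $\eta\le|X(\infty)|+\Boh(\eta/n)$. So
$0<\eta\le2|X(\infty)|$ for large $n$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:estimate} and \eqref{eq:Xinfty}, every nonzero solution $P$
has degree exactly $n$. So a monic solution $p_n^\lambda$ exists. It is unique,
because the difference of two monic solutions is a solution of lower degree.

Take $P=p_n^\lambda$. By \eqref{eq:XM}, \eqref{eq:Xinfty} and
Proposition~\ref{prop:estimate},
\[
p_n^\lambda e^{-ng}-\Psi_n=\Boh(n^{-1})\qquad\text{on }\partial U .
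\]
The left-hand side is holomorphic in $\overline\C\setminus\Gamma$ and is multiplied
by $(-1)^n$ across $\hg$. By the maximum principle, the estimate holds everywhere
outside $U$. Since $U$ can be taken inside any neighborhood of $\gamma$, this proves
\eqref{eq:main}. The boundedness of $\Psi_n$, and claims (i) and (ii), follow from
Proposition~\ref{prop:global}.

It remains to consider the zeros. By \eqref{eq:main} and
Proposition~\ref{prop:global}(d), a compact subset of
$\C\setminus(\gamma\cup i\R)$ contains no zeros for large $n$. On such a set,
Cauchy's inequalities and \eqref{eq:cauchy} give
\[
\frac{(p_n^\lambda)'(z)}{n\,p_n^\lambda(z)}=g'(z)+\Boh(n^{-1})
=\int\frac{d\mu_*(s)}{z-s}+\Boh(n^{-1}).
\]
Let $\nu$ be any weak limit point, on $\overline\C$, of the normalized counting
measures. Then $\nu$ and $\mu_*$ have the same Cauchy transform outside
$\gamma\cup i\R$, a set of area zero. Applying $\overline\partial$ shows that they
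agree on $\C$. Both have total mass one, so $\nu=\mu_*$.
\end{proof}

\appendix

\section{The Exceptional Set}\label{app}

In \cite{CS} an odd degree $n$ is excluded when
$\dist(2n\kappa-c,2\pi\Z)<\varepsilon$. We check that these are exactly the degrees
excluded by \eqref{eq:admissible}.

First, $\kappa$ is computed there along the segment $[-\overline z_*,z_*]$. For
$0<t<x_*$ the value $Q(t+i\beta)$ is not real, so $\re\int_{z_*}\sqrt Q\,ds$ is
strictly monotone on the right half of this segment. Hence the segment meets
$\gamma$ only at its ends. The periods of $Q^{1/2}$ in $\C\setminus\gamma$ lie in
$\pi i\Z$, so the two values of $\kappa$ agree modulo $\pi$.

Second, $ic$ is defined in \cite[Section 6.3]{CS} as the limit of the $A$-period of
a meromorphic differential, as one of its poles tends to infinity. The cycle $A$
projects to a loop around $z_*$ and $-\overline z_*$. For odd $n$, up to an exchange
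of the sheets, the limiting differential has imaginary periods and two simple
poles: one with residue $1$ at $\infty$ on the first sheet, and one with residue
$-1$ at $y_*=i\beta/(1-x_*)$ on the second. These properties determine it. We claim
that it equals $-d\log D$, where
\[
D=D_1+D_2,\quad D_1^2=(z+1)(z-z_*),\quad D_2^2=(z-1)(z+\overline z_*),\quad D_1D_2=w .
\]

Indeed, $D^2$ is meromorphic on the surface, so the periods of $d\log D$ lie in
$\pi i\Z$. From
\[
D_1^2-D_2^2=2(1-x_*)(z-y_*)
\]
we see that $D$ has a simple pole at $\infty$ on the first sheet, one simple zero
over $y_*$, and no other zeros or poles. At $y_*$ we have
$D_1^2=D_2^2=-x_*(1+|y_*|^2)<0$. So $D^2=2D_1^2+2w$ vanishes on the sheet where
$w(y_*)>0$, which is the second one. This proves the claim.

Along $A$ both $D_1$ and $D_2$ change sign, and therefore $c\equiv\pi$ modulo
$2\pi$.

\end{document}
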